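\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uK}{\underline{K}}

\begin{document}

\title{Problems of Unknown Difficulty, One Approach at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{wu} characterizes how an agent should divide effort among costly approaches to a problem whose difficulty she does not know. This paper gives a short, self-contained proof of that characterization and corrects one of its clauses. The proof rests on a convexity inequality, one interchange formula, and a telescoping sum that leaves a separate one-variable maximization for each approach. The optimal thresholds are finite, increase strictly, lie between the known-difficulty thresholds, and solve Wu's equation. They need not be its \emph{smallest} solutions, as Wu's theorem asserts. I give a counterexample and identify the right solution for all parameter values. Whenever the solutions are unique, the original statement follows unchanged.
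\end{abstract}

\section{Introduction}
\begin{quote}
\textit{If at first you don't succeed, try, try again.}\hfill{\small--- Proverb}
\end{quote}

The proverb does not say what to try. A researcher who has failed several times can think of something new, or she can return to an idea that she may have dropped too soon. The choice is hard because each failure is evidence about the problem as well as about the idea. When should she pay for another idea?

\citet{wu} studies this question in a model where approaches are costly to generate and share an unknown rate of success. The central result, Wu's Theorem 1, describes a threshold policy. An agent with $n$ approaches works on those that have received the least effort, and she brainstorms again once each has received $K_n^*$. The thresholds increase with $n$, and $K_n^*$ is said to be the smallest solution of an explicit equation.

I give a shorter proof, in three steps. First, convexity shows that favoring the least-worked approaches maximizes the probability of success by every date at once. Second, one interchange formula, used twice, shows that optimal thresholds increase. Third, with increasing thresholds the payoff is a sum whose $n$th term depends only on the $n$th threshold. That term is the gain from adding approach $n+1$ if no other were ever to be added, and it can be maximized on its own.

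The third step also shows that Wu's theorem cannot be proved exactly as stated. Wu's equation is the first-order condition for the $n$th term. It can have several solutions, and the smallest need not be the maximizer. In the example of Proposition~\ref{prop:example}, adding a third approach at the smallest solution is worse than never adding it. Theorem~\ref{thm:main} therefore replaces the smallest solution by the maximizing one. It proves every other assertion of the original under the original assumptions, and it gives a necessary and sufficient condition for the smallest solutions to be optimal.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:analysis} solves it. Section~\ref{sec:robust} examines the smallest solution, and Section~\ref{sec:end} closes. Complete proofs are in the appendix.

\subsection{Related Literature}
The model, the function $\phi$ and the threshold equation below are due to \citet{wu}, whose proof is the only earlier one I know. So are the two structural claims, that effort goes to the least-worked approaches and that thresholds increase, and the idea of comparing an interchange before and after a failure. Wu's argument uses the index theorem of \citet{gittins} and implicit differentiation to order the benchmark thresholds, and a two-case interchange to allocate effort. Monotonicity takes three more interchanges and an auxiliary problem without recall, and a final pair of interchanges gives the first-order condition. The proof here needs no index theorem, no implicit function theorem and no problem without recall. It also establishes that an optimal policy exists.

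A second related literature studies bandits in which new arms can be generated. In \citet{sadler}, an agent works through successive ideas and incurs a delay for each new one. \citet{fp} derive an index policy for an expandable set of arms. They show that when the expansion technology deteriorates, old arms are revisited and each expansion is treated as the last. Theorem~\ref{thm:main} reaches the same conclusion in a model with correlated arms, which their index result does not cover.

Finally, two of my tools are borrowed. Valuing capacity as a sum of options on successive units comes from the theory of irreversible investment \citep{pindyck,leahy}. The allocation step is the usual summation-by-parts proof of the majorization inequality \citep[see][]{hlp}, and its conclusion is what search theory calls uniform optimality \citep{stone}. I prove both steps directly.

\section{Baseline Model}\label{sec:model}
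\paragraph{Exposition} An agent has one unit of effort per unit of time and discounts at rate $r>0$. She can brainstorm an approach at any moment at cost $c>0$, and she begins with one at time $0$. Approaches are independently valid with probability $\nu_0\in(0,1)$. Independently of this, the problem is hard ($\theta=H$) with probability $\delta_0\in(0,1)$ and easy ($\theta=E$) otherwise. Effort on a valid approach produces success at rate $\lambda_\theta$, where $\lambda_E>\lambda_H>0$. Success pays $1$ and ends the problem, and the agent observes nothing else.

I usually omit the subscript $\theta$, and I write $\E[X]=(1-\delta_0)X_E+\delta_0X_H$ for the prior expectation. As in \citet{wu}, one approach is worth its cost:
\begin{equation}\label{eq:cost}
c<\E\Big[\frac{\nu_0\lambda}{r+\lambda}\Big].
\end{equation}

\paragraph{States and Strategies} A strategy matters only through what it does while no success has arrived. A \emph{plan} consists of brainstorming dates $0=t_1\le t_2\le\dots\le\infty$ with $t_n\to\infty$, and nondecreasing cumulative efforts $x_i(t)$ with $x_i=0$ on $[0,t_i]$ and $\sum_i x_i(t)=t$. I call $x_i$ the \emph{depth} of approach $i$. Each $x_i$ is $1$-Lipschitz. Every strategy in Wu's model induces a plan, unless it brainstorms infinitely often in finite time, which has infinite expected cost.

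\paragraph{Payoffs} Given $\theta$, the survival probability, hazard rate and discounted survival probability of one approach at depth $K$ are
\[
S(K)=1-\nu_0+\nu_0e^{-\lambda K},\qquad h(K)=-\frac{S'(K)}{S(K)},\qquad g(K)=e^{-rK}S(K).
\]
Thus $g'=-(r+h)g$, and $S_H>S_E$ and $g_H>g_E$ at every $K>0$. Since depths sum to $t$, the discounted probability of no success by date $t$ is
\[
G(t)=\prod_i g(x_i(t)),\qquad G(\infty):=0 .
\]
The expected discounted prize is $1-r\int_0^\infty\E[G(t)]\dd t$. The agent's payoff is therefore $1-L$, where the \emph{loss} $L$ is
\begin{equation}\label{eq:loss}
L=\E\Big[c\sum_i G(t_i)+r\int_0^\infty G(t)\dd t\Big].
\end{equation}

\section{Decision Problem Analysis}\label{sec:analysis}
\subsection{Benchmark: Known Difficulty}
Let $C(K)=c+r\int_0^K g$ be the loss from brainstorming one approach and working it to depth $K$. Define
\begin{align}
\phi(K)&=(r+h(K))\,C(K)-r(1-g(K))\label{eq:phi}\\
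&=(r+h(K))\,c-r\int_0^K g(u)\big(h(u)-h(K)\big)\dd u,\label{eq:phi2}
\end{align}
where the second line uses $1-g(K)=\int_0^K(r+h)g$. Wu writes the same function as $h-(r+h)\big(\int_0^K gh-c\big)-gh$. The two agree because $\int_0^K gh-c=1-g-C$. Wu's threshold for known difficulty, $K_\theta^*$, is the zero of $\phi_\theta$, or $\infty$ if there is none.

\begin{lemma}\label{lem:phi}
\textup{(a)} The functions $h_\theta$, $h_E/h_H$ and $\phi_\theta$ are strictly decreasing. Moreover $\phi_\theta(0)>0$, $\E[\phi(\infty)]<0$ and $K_E^*<K_H^*$.

\textup{(b)} Let $w_E,w_H>0$ and $m_H>m_E>0$. If $\E[w\,\phi(K)]\ge0$, then $\E[w\,m\,\phi(K)]>0$.
\end{lemma}

Part (b) says that an agent who weakly prefers to keep working at depth $K$ strictly prefers to do so after news that the problem is hard.

\subsection{Learning About Difficulty}
Wu's equation for the $n$th threshold is
\begin{equation}\label{eq:foc}
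\Phi_n(K):=(1-\delta_0)S_E(K)^n\phi_E(K)+\delta_0S_H(K)^n\phi_H(K)=0 .
\end{equation}
For $K\in[0,\infty]$, define the \emph{gain}
\begin{equation}\label{eq:gain}
\Delta_n(K):=-n\int_K^\infty e^{-rnu}\,\Phi_n(u)\dd u .
\end{equation}
The \emph{threshold policy} for a sequence $(K_n)$ acts as follows when it holds $N$ approaches. It brainstorms if $\min_{i\le N}x_i\ge K_N$, and otherwise it divides effort equally among the approaches of least depth.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] For every $n\ge1$, the solutions of \eqref{eq:foc} form a nonempty compact subset of $(K_E^*,K_H^*)$. The smallest solution $\uK_n$ is strictly increasing in $n$.
\item[\textup{(ii)}] The gain $\Delta_n$ has a positive maximum, attained only at solutions of \eqref{eq:foc}. Every sequence of maximizers $K_n^*\in\arg\max\Delta_n$ is strictly increasing.
\item[\textup{(iii)}] A plan is optimal if and only if it is the path of the threshold policy for such a sequence $(K_n^*)$.
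\end{enumerate}
In particular, the threshold policy for $(\uK_n)$ is optimal if and only if $\uK_n$ maximizes $\Delta_n$ for every $n$. Its path is the only optimal plan if \eqref{eq:foc} has one solution for every $n$.
\end{theorem}

Wu's Theorem 1 consists of part (i) and the claim that the optimal plan always follows the threshold policy for $(\uK_n)$.

Three lemmas carry the proof. Call a plan \emph{equalizing} if it always divides effort equally among the available approaches of least depth. Such a plan is determined by its dates, and its available approaches satisfy $x_1\ge x_2\ge\cdots$. It is the path of the threshold policy for its \emph{thresholds} $K_n=x_n(t_{n+1})$, where $K_n=\infty$ if $t_{n+1}=\infty$.

\begin{lemma}\label{lem:equal}
An optimal plan exists, and every optimal plan is equalizing.
\end{lemma}

\begin{lemma}\label{lem:increase}
The thresholds of an optimal plan satisfy $K_{j-1}<K_j$ whenever $j\ge2$ and $K_j<\infty$.
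\end{lemma}

The reason is as follows. Suppose the agent works an old approach to depth at least $k$ before she brainstorms approach $j$. She then weakly prefers work at depth $k$ to a fresh start. The failure of approach $j$ is news that the problem is hard, so by Lemma~\ref{lem:phi}(b) she will not leave approach $j$ at depth $k$.

\begin{lemma}\label{lem:sum}
Let $L^1$ be the loss from using only the first approach. An equalizing plan with thresholds $K_1\le K_2\le\dots\le\infty$ has loss
\[
L=L^1-\sum_{n\ge1}\Delta_n(K_n).
\]
\end{lemma}

It remains to maximize the sum term by term. Part (ii) of the theorem guarantees that the resulting thresholds are in the right order.

\section{Robustness of the Smallest Solution}\label{sec:robust}
The next condition makes the solutions of \eqref{eq:foc} unique.

\begin{proposition}\label{prop:unique}
Equation \eqref{eq:foc} has one solution for $n=1$. If $h_E(\uK_m)\le h_H(\uK_m)$, it has one solution for every $n\ge m$. Hence Wu's theorem holds as stated whenever $h_E(\uK_2)\le h_H(\uK_2)$.
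\end{proposition}

Some such condition is needed.

\begin{proposition}\label{prop:example}
Let $r=\lambda_E=1$, $\nu_0=0.9$, $\delta_0=0.5$ and $c=0.007$. For all sufficiently small $\lambda_H>0$, condition \eqref{eq:cost} holds and $\Delta_2(\uK_2)<0$. The threshold policy for $(\uK_n)$ is then not optimal.
\end{proposition}

The example works because the likelihood ratio $S_E/S_H$ keeps falling beyond $K_E^*$. Further failure makes the agent more pessimistic, so $\Phi_2$ dips below zero only briefly and then turns positive again. The last step of Wu's proof infers from such a dip that brainstorming is optimal. An interchange compares only nearby dates, however, and cannot rule out a better date much later.

\section{Discussion and Future Work}\label{sec:end}
Although beliefs about all approaches move together, the agent can time each new approach as if it were her last. Wu's qualitative conclusions for the baseline model stand. Because the thresholds increase strictly, the agent alternates between a new approach and joint work on all approaches, including those she had set aside.

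I have not examined Wu's more general distributions of success rates, or the continuum and contracting results. The general version of the theorem and the convergence of optimal strategies both use the smallest solution, so it would be useful to revisit them with the maximizers of $\Delta_n$.

\appendix
\section{Appendix: Omitted Proofs}
\subsection{Omitted Proofs in Section \ref{sec:analysis}}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
(a) The logarithmic derivative $h'/h=-(1-\nu_0)\lambda/S$ is negative, and it is lower in state $E$. So $h_\theta$ and $h_E/h_H$ decrease strictly. From \eqref{eq:phi},
\[
\phi'=h'C<0,\qquad \phi(0)=(r+\nu_0\lambda)c>0,\qquad \phi(\infty)=r\Big(c-\frac{\nu_0\lambda}{r+\lambda}\Big).
\]
By \eqref{eq:cost}, $\phi_E(\infty)<\E[\phi(\infty)]<0$, so $K_E^*$ is finite.

To order the thresholds, insert
\[
S(K)g(u)\big(h(u)-h(K)\big)=\nu_0(1-\nu_0)\lambda e^{-ru}\big(e^{-\lambda u}-e^{-\lambda K}\big)
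\]
into \eqref{eq:phi2} and integrate by parts. This gives
\begin{equation}\label{eq:Sphi}
S(K)\phi(K)=c\big[r(1-\nu_0)+\nu_0(r+\lambda)e^{-\lambda K}\big]-\nu_0(1-\nu_0)M,
\end{equation}
where $M=\lambda^2\int_0^Ke^{-\lambda u}(1-e^{-ru})\dd u$. For fixed $K>0$, both
\[
M=\int_0^{\lambda K}e^{-v}\lambda\big(1-e^{-rv/\lambda}\big)\dd v
\quad\text{and}\quad
\frac{Me^{\lambda K}}{r+\lambda}=\frac{\lambda^2}{r+\lambda}\int_0^Ke^{\lambda(K-u)}(1-e^{-ru})\dd u
\]
increase strictly in $\lambda$; for the first, note that $\lambda(1-e^{-rv/\lambda})=\int_0^{rv}e^{-s/\lambda}\dd s$. Hence $S\phi/M$ decreases strictly in $\lambda$. So $\phi_H(K_E^*)>0$, that is, $K_E^*<K_H^*$.

(b) If $\phi_H(K)\le0$, then $\phi_E(K)<0$ by (a), contrary to the hypothesis. So $\phi_H(K)>0$, and
\[
\E[wm\phi(K)]=m_E\,\E[w\phi(K)]+\delta_0w_H(m_H-m_E)\phi_H(K)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:equal}]
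Since $G(t)\ge e^{-(r+\lambda_E)t}$, every plan has $L\ge cn\,e^{-(r+\lambda_E)t_n}$. So $t_n\to\infty$ uniformly along a minimizing sequence of plans. By Arzel\`a--Ascoli and a diagonal argument, there is a subsequence along which each $t_i$ converges in $[0,\infty]$ and each $x_i$ converges locally uniformly. Only boundedly many approaches are available by any date, so the limit is a plan, and $G(t)$ and $G(t_i)$ converge. By Fatou's lemma the limit is optimal.

Now let $x$ be any plan and $x^*$ the equalizing plan with the same dates. Fix a date $t$ with $N$ approaches available. Under $x^*$, two available approaches that reach the same depth stay level. So if $x_m^*(t)>x_{m+1}^*(t)$, approaches $1,\dots,m$ have been idle since $t_{m+1}$, and
\[
\sum_{i\le m}x_i^*(t)=t_{m+1}\le\sum_{i\le m}x_i(t).
\]
The function $\log S$ is strictly convex with derivative $-h$, and both plans have total effort $t$. Summing by parts at date $t$,
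\[
\log\frac{G}{G^*}\ \ge\ -\sum_{i\le N}h(x_i^*)(x_i-x_i^*)
=\sum_{m<N}\big(h(x_{m+1}^*)-h(x_m^*)\big)\sum_{i\le m}(x_i-x_i^*)\ \ge\ 0 .
\]
The first inequality is strict unless $x(t)=x^*(t)$. By \eqref{eq:loss} and continuity, an optimal $x$ equals $x^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:increase}]
Consider a stretch $[s,s']$ of an optimal plan that consists of brainstorming a set $I$ of approaches and working only on them. Given $\theta$, its loss is $\ell=c\sum_{i\in I}G(t_i)+r\int_s^{s'}G$. Move $\varepsilon$ units of work on older approaches, at depth $z+O(\varepsilon)$, from just after the stretch to just before it. This multiplies $\ell$ by $1-(r+h(z))\varepsilon+o(\varepsilon)$. The moved work costs $r\varepsilon G(s)$ instead of $r\varepsilon G(s')$, up to $o(\varepsilon)$, and afterwards the two plans coincide. So the loss falls by $\varepsilon\E[D]+o(\varepsilon)$, where
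\begin{equation}\label{eq:D}
D=(r+h(z))\,\ell-r\big(G(s)-G(s')\big).
\end{equation}
The reverse move raises the loss by $\varepsilon\E[D]+o(\varepsilon)$.

Suppose that $k:=K_j$ is finite and $k\le K_{j-1}$. Let $T=\sup\{t:x_j(t)\le k\}\in[t_{j+1},\infty]$ be the date when work on approach $j$ resumes. The plan is equalizing, so on $[t_j,t_{j+1}]$ it works only on approach $j$. On $[t_{j+1},T]$ it works only on the approaches in $J=\{i>j:\ t_i\le T,\ t_i<\infty\}$, and on none of them beyond depth $k$.

\textbf{Step 1: work is not worth advancing.} Take the stretch $[t_{j+1},T]$ with $I=J$ and $z=k$, and insert $\varepsilon$ units of work on approach $j$ before it. If $T=\infty$, nothing need be removed, and $G(T)=0$. If $T<\infty$, remove the first $\varepsilon$ units that approach $j$ receives after $T$. Being least worked, it receives them within time $O(\varepsilon)$ and before any further brainstorming. During that time $G=G(T)+O(\varepsilon)$ under both plans. So \eqref{eq:D} applies in both cases, and optimality gives $\E[D]\le0$.

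On this stretch, $\sum_{i\in J}\mathrm{d}x_i=\mathrm{d}t$ and $-\mathrm{d}G=G\sum_{i\in J}(r+h(x_i))\dd x_i$. Therefore
\[
D=\sum_{i\in J}\Big[(r+h(k))\,c\,G(t_i)-r\int_{t_i}^{T}G(t)\big(h(x_i(t))-h(k)\big)\dd x_i(t)\Big]\ \ge\ \phi(k)\sum_{i\in J}G(t_i).
\]
The inequality uses $G(t)\le G(t_i)g(x_i(t))$, $x_i(t)\le k$ and \eqref{eq:phi2}. The last sum is finite because $L$ is, and positive because $j+1\in J$. Hence
\begin{equation}\label{eq:step1}
\E\big[G(t_j)\,m\,\phi(k)\big]\le0,\qquad\text{where }\ m=\sum_{i\in J}\frac{G(t_i)}{G(t_j)}=\sum_{i\in J}\ \prod_{l\ge j}g(x_l(t_i)).
\end{equation}
Since $\phi(0)>0$, this forces $k>0$. Each product contains the factor $g(k)$, so $m_H>m_E$.

\textbf{Step 2: work is not worth postponing.} Because $K_{j-1}\ge k>0$, we have $t_{j-1}<t_j$. Move the last $\varepsilon$ units of work before $t_j$ to the end of the stretch $[t_j,t_{j+1}]$. Here $I=\{j\}$, $z=K_{j-1}$ and $\ell=G(t_j)C(k)$. Optimality and $h(K_{j-1})\le h(k)$ give
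\[
0\le\E[D]=\E\Big[G(t_j)\big((r+h(K_{j-1}))C(k)-r(1-g(k))\big)\Big]\le\E\big[G(t_j)\phi(k)\big].
\]
By Lemma~\ref{lem:phi}(b), this contradicts \eqref{eq:step1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Let $L^n$ be the loss of the equalizing plan that keeps only the first $n$ brainstorming dates. If $K_n=\infty$, then $L^n-L^{n+1}=0=\Delta_n(\infty)$. Otherwise, the plans behind $L^n$ and $L^{n+1}$ agree until $t_{n+1}$. Since the thresholds are nondecreasing, all $n$ approaches then have depth $K=K_n$. The first plan splits effort among them forever. The second brainstorms, works the new approach to depth $K$, and then splits effort among all $n+1$. Hence
\[
L^n-L^{n+1}=\E\Big[rn\int_K^\infty g^n-g(K)^nC(K)-r(n+1)\int_K^\infty g^{n+1}\Big].
\]
The right side vanishes as $K\to\infty$, and its derivative in $K$ is
\[
\E\big[-rng^n+n(r+h)g^nC-rg^{n+1}+r(n+1)g^{n+1}\big]=n\,\E[g^n\phi]=ne^{-rnK}\Phi_n(K).
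\]
So $L^n-L^{n+1}=\Delta_n(K_n)$. Finally, $L^n\to L$, because the truncated plan agrees with the full plan before $t_{n+1}$ and loses at most $e^{-rt_{n+1}}$ afterwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Part (i).} By Lemma~\ref{lem:phi}(a), $\Phi_n$ is positive on $[0,K_E^*]$ and negative on $[K_H^*,\infty)$, and its limit at infinity is $(1-\nu_0)^n\E[\phi(\infty)]<0$. This proves the first claim. Lemma~\ref{lem:phi}(b), with $w=S^n$ and $m=S$, gives for $K>0$
\begin{equation}\label{eq:next}
\Phi_n(K)\ge0\ \Longrightarrow\ \Phi_{n+1}(K)>0 .
\end{equation}
So $\Phi_{n+1}>0$ on $[0,\uK_n]$, and $\uK_{n+1}>\uK_n$.

\textbf{Part (ii).} The gain $\Delta_n$ increases strictly up to the smallest solution of \eqref{eq:foc} and decreases strictly to $0$ after the largest. So its maximum is positive and is attained only at solutions. If all solutions are unique, monotonicity follows from part (i). The rest of this part is needed only when they are not.

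Let $b$ maximize $\Delta_n$ and let $a$ maximize $\Delta_{n+1}$. By \eqref{eq:next}, $a\ne b$. Suppose that $a<b$. Put $y=-\log g_H$ and $\rho=S_E/S_H$, so that $y'=r+h_H$ and
\[
\Delta_n'=n\,y'e^{-ny}\,(A-\rho^nB),\qquad A=\frac{\delta_0\,\phi_H}{r+h_H},\qquad B=\frac{-(1-\delta_0)\,\phi_E}{r+h_H}.
\]
On $[a,b]$, $B$ is positive and increasing by Lemma~\ref{lem:phi}(a). Also $A$ is decreasing, since $\big(\phi/(r+h)\big)'=r(1-g)h'/(r+h)^2$. Writing $f_\theta(K)=\int_0^Kh_\theta=-\log S_\theta(K)$, the function
\[
q:=\frac{-\log\rho}{y}=\Big(\frac{f_E}{f_H}-1\Big)\cdot\frac{f_H/K}{r+f_H/K}
\]
is positive and decreasing. This is because $f_E/f_H>1$ and $f_H/K$ are running weighted averages of the decreasing functions $h_E/h_H$ and $h_H$.

For $k\in[a,b]$, define $\kappa(k)\in[a,k]$ by $(n+1)\,y(\kappa)=n\,y(k)+y(a)$. Then
\[
\rho(\kappa)^{n+1}=e^{-(ny(k)+y(a))\,q(\kappa)}<e^{-ny(k)q(k)}=\rho(k)^n,
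\]
and therefore
\[
\frac{\mathrm{d}}{\mathrm{d}k}\Delta_{n+1}(\kappa(k))=n\,y'(k)\,e^{-ny(k)-y(a)}\big(A(\kappa)-\rho(\kappa)^{n+1}B(\kappa)\big)>e^{-y(a)}\Delta_n'(k).
\]
Integrating over $[a,b]$ and using $\kappa(a)=a$,
\[
\Delta_{n+1}(\kappa(b))-\Delta_{n+1}(a)>e^{-y(a)}\big(\Delta_n(b)-\Delta_n(a)\big)\ge0 .
\]
This contradicts the choice of $a$. Hence $a>b$.

\textbf{Part (iii).} By part (ii) and Lemma~\ref{lem:sum}, the threshold policy for any sequence of maximizers has loss $L^*:=L^1-\sum_n\max\Delta_n$. This number is finite because losses are nonnegative. By Lemmas~\ref{lem:equal} and~\ref{lem:increase}, an optimal plan exists, and every optimal plan is equalizing with nondecreasing thresholds. By Lemma~\ref{lem:sum}, its loss is $L^1-\sum_n\Delta_n(K_n)\ge L^*$, with equality only if every $K_n$ maximizes $\Delta_n$. So $L^*$ is the minimal loss, and exactly the stated plans attain it.
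\end{proof}

\subsection{Omitted Proofs in Section \ref{sec:robust}}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
By \eqref{eq:Sphi}, $S\phi$ decreases strictly in $K$, and hence so does $\Phi_1$. Now suppose that $h_E(\uK_m)\le h_H(\uK_m)$. Since $h_E/h_H$ is decreasing, $(\log\rho)'=h_H-h_E\ge0$ on $[\uK_m,\infty)$. On that interval $\phi_E<0$, so
\[
\Phi_n/S_H^n=\delta_0\phi_H+(1-\delta_0)\rho^n\phi_E
\]
decreases strictly there. For $n\ge m$, that interval contains every solution of \eqref{eq:foc}, by Theorem~\ref{thm:main}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Condition \eqref{eq:cost} holds because $0.007<0.225$. First evaluate $\Phi_2$ and $\Delta_2$ at $\lambda_H=0$, where $S_H=1$ and $\phi_H=c$. With $z=e^{-K}$, we have $S_E=0.1+0.9z$, and \eqref{eq:Sphi} gives
\[
S_E\phi_E=0.007(0.1+1.8z)-0.045(1-z)^2 .
\]
Hence
\[
2\cdot10^5\,\Phi_2(K)=P(z):=257-2961z+8784z^2-4050z^3 .
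\]
Here $P(0)>0$, $P(1/5)=-16.24$, $P(1/4)=2.46875$, $P(1)=2030$, and $P(z)\to-\infty$ as $z\to\infty$. So the three roots of $P$ lie in $(0,1/5)$, $(1/5,1/4)$ and $(1,\infty)$. It follows that $\Phi_2>0$ on $[0,\log4]$ and $\Phi_2(\log5)<0$.

By \eqref{eq:gain},
\[
10^5\,\Delta_2(K)=-\int_0^zvP(v)\dd v=-z^2\big(128.5-987z+2196z^2-810z^3\big).
\]
For $0<z\le1/4$, the bracket is at least $128.5-987z+1993.5z^2$. This quadratic is positive because its discriminant, $974169-1024659$, is negative. So $\Delta_2<0$ on $[\log4,\log5]$.

The function $\Phi_2$ is jointly continuous in $(\lambda_H,K)$, and $-r\le\phi\le c(r+\lambda_E)$. So as $\lambda_H\downarrow0$, both $\Phi_2$ and, by dominated convergence, $\Delta_2$ converge uniformly on $[0,\log5]$. The strict inequalities above therefore persist for small $\lambda_H>0$. They give $\uK_2\in(\log4,\log5)$ and $\Delta_2(\uK_2)<0$. Since $\max\Delta_2>0$, Theorem~\ref{thm:main} shows that the threshold policy for $(\uK_n)$ is not optimal.
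\end{proof}

\end{document}
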